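\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\step}[2]{\medskip\noindent\emph{Step #1:} #2\par}

\title{Phase diffusion for finite networks of integrate-and-fire neurons with delayed inhibition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $n$ noisy leaky integrate-and-fire neurons which inhibit each other by delayed current pulses of size $\beta/n$. Brunel and Hakim predicted in 1999 that the collective rhythm of an inhibitory network loses its phase by diffusion, with a coherence time proportional to $n$. We prove this for all-to-all coupling. It is first assumed that the mean-field equation has a linearly stable periodic orbit. Then the network stays near the orbit for all times polynomial in $n$, and its phase at time $ns$ converges to a Brownian motion with drift and strictly positive variance. The assumption is verified for every positive latency and all large $\beta$. In that case the feedback is almost switched off during most of a cycle, which makes a return map contracting.
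\end{abstract}

\section{Introduction}

The stochastic equation
\begin{equation}\label{neuron}
dV=-(V+I(t))\,dt+\sqrt2\,dW-\Delta\,d\nu(t)
\end{equation}
is the standard model of a noisy leaky integrate-and-fire neuron. Here $V$ is the membrane potential, $I$ is an inhibitory input, and $W$ is a Brownian motion. Two levels $V_R<V_F$ are given, and $\Delta=V_F-V_R$. The process $\nu$ counts the spikes, that is, the times at which $V$ reaches $V_F$ and is reset to $V_R$.

If infinitely many such neurons inhibit each other without delay, the population converges to an equilibrium \cite{A1,A2}. A delay changes the picture. From simulations and a formal expansion near a Hopf bifurcation, Brunel and Hakim \cite{BH} made two predictions, see also \cite{Br}. First, an infinite network oscillates when the inhibition is strong, although each neuron fires rarely. Second, in a finite network the phase of the oscillation diffuses. The autocorrelation of the activity is then a damped oscillation, and the damping time is proportional to the number of neurons.

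The mean-field limit is known on bounded time intervals \cite{DIRT,IT}. For the limiting equation with a discrete delay, there are results on well-posedness \cite{CRSS}, on linear instability of the equilibrium \cite{CCR}, on the limit of large delays \cite{RS}, and on periodic solutions of a formal Gaussian approximation \cite{IRSS}. The survey \cite{CR} describes the existence of periodic solutions as open. A Hopf bifurcation is proved in \cite{CTV} for neurons which fire at a state-dependent rate. Phase diffusion has been established for plane rotators \cite{BGP}, for limit cycles of ordinary differential equations with small noise \cite{GPS}, and for diffusions interacting through their empirical mean \cite{LP}. These works cover neither delays nor interaction through hitting times. To our knowledge, the second prediction has not been proved for any network with a firing threshold.

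We study the network
\begin{equation}\label{En}\tag{$E_n$}
dV_i=-(V_i+I_n(t))\,dt+\sqrt2\,dW_i-\Delta\,d\nu_i(t),\qquad
I_n(t)=\frac\beta n\sum_{j=1}^n\int_0^t\rho(t-s)\,d\nu_j(s),
\end{equation}
with $\beta>0$ and independent Brownian motions $W_1,\dots,W_n$, together with its mean-field equation
\begin{equation}\label{Einf}\tag{$E_\infty$}
\begin{gathered}
\partial_tp-\partial_v\big((v+I(t))p\big)-\partial_v^2p=N(t)\delta_{V_R}\quad(v<V_F),\\
p(V_F,t)=0,\qquad N(t)=-\partial_vp(V_F,t),\qquad I(t)=\beta\int\rho(s)N(t-s)\,ds.
\end{gathered}
\end{equation}
The shape $\rho$ of a current pulse satisfies
\begin{itemize}
\item[(K)] $\rho$ is a bounded probability density vanishing outside $[d,d_1]$, and the latency $d=\min\operatorname{supp}\rho$ is positive.
\end{itemize}
Both equations are solved successively on intervals of length $d$.

A state of \eqref{Einf} is a pair $z=(p,J)$. Here $p$ is the distribution of the potential, and $J(s)$ is the input which past spikes will deliver $s$ time units later. For a measure $p$ put $\|p\|=\int e^{|v|}|p|(dv)$. Let $\X$ be the Banach space of pairs formed by a signed measure $p$ on $(-\infty,V_F)$ and a function $J\in L^2(0,d_1)$, extended by zero, with norm $\|p\|+\|J\|_{L^2}$. Let $\X_0$ and $\X_1$ be the subsets where $p$ has total mass $0$ and $1$. Let $\X_+\subset\X_1$ be given by $p\ge0$, $J\ge0$. We write $\PP_v^J$ for the law of \eqref{neuron} with $V(0)=v$ and input $J$. For $0\le t\le d$ the evolution under \eqref{Einf} is
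\begin{equation}\label{Phi}
\Phi_t(p,J)=\Big(\int\PP^J_v(V(t)\in\cdot)\,p(dv),\ \ J(t+\cdot)+\beta\int\E_v^J\Big[\int_0^t\rho(t+\cdot-u)\,d\nu(u)\Big]p(dv)\Big).
\end{equation}
By the Markov property this extends to a semigroup on $\X_1$ which preserves $\X_+$. The maps $\Phi_t$ are smooth, and periodic solutions are smooth curves in $\X$, see Section 2. So the following property makes sense.
\begin{itemize}
\item[(P)] Equation \eqref{Einf} has a nonconstant periodic solution $\bar z=(\bar p,\bar J):\R\to\X_+$ with minimal period $T$, and the operator induced by $D\Phi_T(\bar z(0))$ on $\X_0/\R\bar z'(0)$ has spectral radius less than $1$.
\end{itemize}
Set $\Gamma=\bar z(\R)$ and $\omega=2\pi/T$. Let $\bar N$ be the firing rate of this solution, and let $\bar I(t)=\sum_jc_je^{ij\omega t}$ be its input. Our main result is the following.

\begin{theorem}\label{main}
Suppose that (K) and (P) hold. There are constants $\sigma>0$ and $b\in\R$ with the following property. Let $p_0$ be a compactly supported probability measure on $(-\infty,V_F)$ with $\dist(\Phi_t(p_0,0),\Gamma)\to0$ as $t\to\infty$. Let the $V_i(0)$ have law $p_0$ and be independent of each other and of the $W_i$. Then there are a number $\varphi^0$ and real processes $\varphi_n$ such that, for all $m,S>0$, as $n\to\infty$:
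\begin{itemize}
\item[(1)] $\displaystyle\sup_{\log n\le t\le n^m}\int_t^{t+1}\big|I_n(u)-\bar I(u+\varphi_n(u))\big|^2du\to0$ in probability;
\item[(2)] $\displaystyle\sup_{\log n\le t\le n^m}\E\Big|\frac1n\sum_if(V_i(t))-\int f\,d\bar p(t+\varphi_n(t))\Big|\to0$ for every bounded Borel function $f$;
\item[(3)] $(\varphi_n(ns))_{0\le s\le S}$ converges in law to $(\varphi^0+bs+\sigma B(s))_{0\le s\le S}$, where $B$ is a standard Brownian motion;
\item[(4)] uniformly in $0\le u\le Sn$,
\[
\frac1T\int_{\log n}^{\log n+T}\E[I_n(t)I_n(t+u)]\,dt
=\sum_j|c_j|^2\exp\Big(ij\omega\Big(1+\frac bn\Big)u-\frac{j^2\omega^2\sigma^2u}{2n}\Big)+o(1).
\]
\end{itemize}
\end{theorem}

Statement (4) is the damped autocorrelation of \cite{BH}, with coherence time $2n/(\omega\sigma)^2$. By (3), the network follows the mean-field solution for times $o(n)$, and drifts out of phase with it at times of order $n$. The next theorem removes the hypotheses when the inhibition is strong.

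\begin{theorem}\label{strong}
Suppose that (K) holds, and let $K>0$. There is a $\beta_0$ such that, for all $\beta\ge\beta_0$, property (P) holds and $\dist(\Phi_t(p_0,0),\Gamma)\to0$ for every probability measure $p_0$ on $(-\infty,V_F)$ with $\|p_0\|\le K$. As $\beta\to\infty$,
\[
T=(1-e^{-2d}+o(1))\log\beta,\qquad \int_0^T\bar N(t)\,dt=\beta^{-e^{-2d}+o(1)}.
\]
\end{theorem}

Thus only a small fraction of the neurons fires in each cycle.

The method for Theorem \ref{strong} comes from the work of Benedek, Krisztin and Szczelina \cite{BKS} on scalar delay equations of Mackey--Glass type, which builds on \cite{BKV}; see also \cite{W}. Their feedback function nearly vanishes on a half-line. A solution which spends a whole delay interval there forgets its history. This outweighs the large derivatives met in the rest of the cycle, so that a return map is a contraction. Here the half-line is replaced by the states in which the population lies far below the threshold. A burst of spikes sends the population there. During the silence which follows, the scheduled input dies out and the distribution relaxes to the Gaussian profile proposed in \cite{IRSS}.

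Theorem \ref{main} is proved in Section 3. Expanding the asymptotic phase \cite{G} along a noisy trajectory is the approach of \cite{GPS,LP}. The new point is that the latency turns \eqref{En} into an exact recursion $z_{k+1}=\Phi_h(z_k)+\xi_{k+1}$, with a smooth map $\Phi_h$ and martingale differences of order $n^{-1/2}$. Theorem \ref{strong} is proved in Section 4. We do not treat Dirac pulses, nor the sparse random connections and activity-dependent noise of \cite{BH}.

\section{Preliminary results}

Except in Proposition \ref{smooth}, constants $C$ in this section do not depend on $\beta$, on the input or on the initial law. Let
\[
X^{s,v}(t)=ve^{-(t-s)}-\int_s^te^{-(t-u)}I(u)\,du+\sqrt2\int_s^te^{-(t-u)}dW(u)
\]
be the solution of \eqref{neuron} without resets, and put $X=X^{0,V(0)}$. Then
\begin{equation}\label{VX}
V(t)=X(t)-\Delta\int_0^te^{-(t-s)}d\nu(s)\le X(t).
\end{equation}

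\begin{proposition}\label{count}
Let $I\ge0$ be progressively measurable for a filtration $(\mathcal G_t)$ in which $W$ is a Brownian motion. Then $\E[e^{\lambda(\nu(t+1)-\nu(t))}\mid\mathcal G_t]\le C_\lambda$ for all $\lambda>0$ and $t\ge0$.
\end{proposition}

\begin{proof}
After a reset, $V$ stays below the solution without input which starts from $V_R$. So the conditional probability of another spike within time $\varepsilon$ is at most a number $q(\varepsilon)$, which tends to $0$ with $\varepsilon$. An interval of length $\varepsilon$ therefore contains more than $j$ spikes with conditional probability at most $q(\varepsilon)^j$. Choose $\varepsilon$ with $e^\lambda q(\varepsilon)<1$, and condition successively on intervals of this length.
\end{proof}

For the rest of the section the input is deterministic. Put $M(t)=\E\nu(t)$, let $p(t)$ be the law of $V(t)$, and let $g_t^{s,v}$ be the Gaussian law of $X^{s,v}(t)$. It\^o's formula, applied to $s\mapsto\int f\,dg_t^{s,V(s)}$ for test functions $f$, gives
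\begin{equation}\label{Duhamel}
p(t)=\int g_t^{s_0,v}\,p(s_0,dv)+\int_{s_0}^t\big(g_t^{s,V_R}-g_t^{s,V_F}\big)\,dM(s)\qquad(0\le s_0<t).
\end{equation}

\begin{proposition}\label{flux}
Let $I\ge0$ be locally integrable. Then $M$ has a density $N$, and $p(t)$ has a density $p(\cdot,t)$ for $t>0$. Moreover,
\begin{itemize}
\item[(i)] $N(t)\le C\lambda^3(1+t^{-1})\,\E e^{\lambda(X(t)-V_F)}$ for $\lambda\ge1$;
\item[(ii)] $\int_{s_0}^t\E e^{\lambda X^{s,V_R}(t)}\,dM(s)\le C\,\E e^{\lambda X(t)}$ for $\lambda\ge1$ and $0<t-s_0\le1$;
\item[(iii)] $p(v,t)\le Cr^{-1/2}\,\E e^{\lambda(X(t)-v)}+C\sup_{[t-r,t]}N$ for $\lambda\ge0$, $0<r\le1$ and $r<t$.
\end{itemize}
In particular, $N(t)\le C(1+t^{-1})$, and $p(\cdot,t)$ is bounded by a constant depending only on $t$.
\end{proposition}

\begin{proof}
Integrate $e^{\lambda v}$ against \eqref{Duhamel}. The left-hand side is positive, and $X^{s_0,V(s_0)}\le X$ by \eqref{VX}. Also $X^{s,V_F}(t)=X^{s,V_R}(t)+\Delta e^{-(t-s)}$, and $\exp(\lambda\Delta e^{-(t-s)})-1\ge\Delta/e$. This proves (ii).

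For (i) we use a classical comparison with straight lines, see \cite{Le}. Let $0<t-s\le1$ and $u=e^{2(t-s)}-1$. In the time variable $u$, the first passage of $X^{s,v}$ through $V_F$ is that of a standard Brownian motion through
\[
g(u)=V_F\sqrt{1+u}-v+\int_s^te^{r-s}I(r)\,dr.
\]
With $c=|V_F|/2$ the function $g(u)+cu$ is nondecreasing. So the line $l(r)=g(u)-c(r-u)$ lies above $g$ before $u$ and below $g$ after $u$. A first passage through $g$ in $(u,u+\varepsilon]$ thus forces a first passage through $l$ in the same interval. The latter has the density $l(0)(2\pi r^3)^{-1/2}e^{-l(r)^2/2r}$. Hence the passage time of $X^{s,v}$ has a density with
\[
f(t;s,v)\le\frac{C}{t-s}(1+|y|)e^{-y^2/2},\qquad y=\frac{g(u)}{\sqrt u}=\frac{V_F-\E X^{s,v}(t)}{(\operatorname{Var}X^{s,v}(t))^{1/2}}.
\]
For $v=V_R$ we have $y\ge\Delta/\sqrt u-C$, so that $(t-s)^{-1}\le C(1+|y|)^2$. Completing the square gives $(1+|y|)^3e^{-y^2/2}\le C\lambda^3\E e^{\lambda(X^{s,v}(t)-V_F)}$. Let $s_0$ be the smallest nonnegative multiple of $1/2$ with $t-s_0\le1$. Classifying spikes by the preceding spike, we get
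\[
N(t)=\int f(t;s_0,v)\,p(s_0,dv)+\int_{s_0}^tf(t;s,V_R)\,dM(s).
\]
Now (i) follows from (ii).

For (iii) use \eqref{Duhamel} with $s_0=t-r$, and drop the negative term. The density at $v$ of a Gaussian variable $G$ is at most $(\operatorname{Var}G)^{-1/2}\E e^{\lambda(G-v)}$. The last assertion follows from $\E e^{X(t)}\le C$.
\end{proof}

By Girsanov's theorem, the laws $\PP_v^J$ on $[0,t]$, $J\in L^2$, are equivalent. The density with respect to $\PP_v^0$ is
\[
Z_J=\exp\Big(-\frac1{\sqrt2}\int_0^tJ\,dW-\frac14\int_0^tJ^2\Big).
\]

\begin{proposition}\label{girsanov}
Let $N^r$, $r\in[0,1]$, be the firing rates for one initial law and the inputs $(1-r)I^0+rI^1$, where $I^0,I^1\ge0$. If $\int_{t'}^{t''}N^r\le m$ for all $r$, then, for every $A\ge1$,
\[
\|N^1-N^0\|_{L^1(t',t'')}\le\big(Am+C(1+t'')e^{-A^2/4}\big)\|I^1-I^0\|_{L^2(0,t'')}.
\]
\end{proposition}

\begin{proof}
Let $a=\|I^1-I^0\|_{L^2(0,t'')}$, and let $|f|\le1$ vanish outside $[t',t'']$. Girsanov's theorem gives $\frac{d}{dr}\int fN^r=\E^r[G\int f\,d\nu]$, where $G$ is centered Gaussian with variance $a^2/2$. The event $|G|\le Aa$ contributes at most $Aam$. Its complement has probability at most $2e^{-A^2}$. By H\"older's inequality and Proposition \ref{count}, it contributes at most $C(1+t'')ae^{-A^2/4}$.
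\end{proof}

\begin{proposition}\label{smooth}
The maps $\Phi_t:\X_1\to\X_1$ are $C^\infty$. They and their derivatives are bounded on bounded sets, uniformly for bounded $t$.
\end{proposition}

\begin{proof}
It suffices to consider $t\le d$. By \eqref{VX} and Proposition \ref{count}, $\E_v^0[e^{2|V(t)|}+\nu(t)^2]\le Ce^{2|v|}$. Therefore \eqref{Phi} is the sum of the shift of $J$ and a bounded bilinear expression in $p$ and $Z_J\in L^2(\PP)$. The map $J\mapsto Z_J$ is smooth into every $L^r(\PP)$, $r<\infty$, with derivatives bounded on bounded sets.
\end{proof}

\begin{proposition}\label{regular}
There is a $t_*>0$, depending only on $d_1$, such that solutions of \eqref{Einf} in $\X_+$ have the following properties.
\begin{itemize}
\item[(i)] If $t>t_*+d_1$, $\beta\varepsilon\le1$, and $N$ and $p$ are at most $\varepsilon$ on $[V_R,V_F]\times[t-t_*,t]$, then $|N'(t)|\le C\varepsilon$.
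\item[(ii)] A periodic solution is a $C^\infty$ curve in $\X$. Its first component has exponential moments of all orders, bounded in time.
\end{itemize}
\end{proposition}

\begin{proof}
We use the local $W^{2,1}_r$ and Schauder estimates \cite[Chapter IV]{LSU} in the following form. Let $u$ be a continuous solution of $u_t=u_{vv}+(v+I(t))u_v+u$ in $(V_R,V_F)\times(t',t'']$, with $|u|\le\varepsilon$ and $u(V_F,\cdot)=0$. If $I$ is bounded, then $u_v$ is continuous up to $V_F$, and $u_v(V_F,\cdot)$ has norm $O(\varepsilon)$ in $C^{1/4}[t'+1,t'']$. If $I$ is bounded in $C^a$ and $2a$ is not an integer, the same holds in $C^{a+1/2}$. The implied constants depend only on $a$, $V_R$, $V_F$ and the bound for $I$.

By \eqref{Duhamel} and Proposition \ref{flux}, $p$ is continuous for $t>0$ and vanishes for $v\ge V_F$. On the whole line it solves the first equation of \eqref{Einf} with the additional term $-N\delta_{V_F}$. So the estimates apply to $p$, and comparison of the Dirac masses gives $N=-p_v(V_F,\cdot)$. A bound for $N$ in $C^a$ gives $\beta$ times that bound for $I$, on an interval shorter by $d_1$. Passing through the exponents $1/4$, $3/4$, $5/4$ proves (i). For a periodic solution the process continues indefinitely, so $N$ and $I$ are smooth.

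The second component of a periodic solution is $s\mapsto\beta\int_s^{d_1}\rho(r)N(t+s-r)\,dr$, which is smooth in $t$. For the first component put $s=t-r$ in \eqref{Duhamel}. The derivatives in $t$ of the mean of $g_t^{t-r,v}$ are $O(r)$, while $j$ spatial derivatives of this Gaussian have norm $O(r^{-j/2})$ as $r\to0$. So we may differentiate under the integral any number of times. Finally, by \eqref{VX} and Proposition \ref{count}, $\|p(0)\|<\infty$ gives an exponential moment of order $e^t$ at time $t$. Periodicity completes the proof.
\end{proof}

\section{Phase diffusion}

In this section (P) is assumed, and constants may depend on everything except $n$ and time. Fix $0<h\le\min\{1,d/3\}$ with $h/T$ irrational. We first construct the asymptotic phase.

\begin{lemma}\label{isochron}
There are $\delta,\alpha>0$ and a smooth map $\Theta$ from $\mathcal U=\{z\in\X_1:\dist(z,\Gamma)<\delta\}$ to $\R/T\mathbb Z$, with bounded derivatives up to order three, such that
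\begin{equation}\label{attract}
\|\Phi_{kh}z-\bar z(\Theta(z)+kh)\|\le Ce^{-\alpha k}\dist(z,\Gamma)\qquad(z\in\mathcal U,\ k\ge0).
\end{equation}
Moreover, $\Theta(\bar z(s))=s$, and $\Theta(\Phi_hz)=\Theta(z)+h$ whenever $z,\Phi_hz\in\mathcal U$.
\end{lemma}

\begin{proof}
We have $D\Phi_t(\bar z(s))\bar z'(s)=\bar z'(s+t)$, so $\bar z'$ never vanishes. By (P), the powers of $D\Phi_T(\bar z(0))$ converge exponentially to a projection onto $\R\bar z'(0)$. Hence there are $\alpha>0$ and uniformly bounded functionals $\eta_s$ on $\X_0$ with
\begin{equation}\label{floquet}
D\Phi_{kh}(\bar z(s))\zeta=\eta_s(\zeta)\,\bar z'(s+kh)+O(e^{-2\alpha k}\|\zeta\|).
\end{equation}
Let $\mathcal Y$ be the space of sequences $(y_k)_{k\ge0}$ in $\X_0$ with finite norm $\sup_ke^{\alpha k}\|y_k\|$. Define
\[
\Psi(s,y)=\Big(\bar z(s)+y_0,\ \big(y_{k+1}-\Phi_h(\bar z(s+kh)+y_k)+\bar z(s+(k+1)h)\big)_{k\ge0}\Big).
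\]
The expression $\Phi_h(\bar z(s+kh)+y_k)-\bar z(s+(k+1)h)$ vanishes for $y_k=0$, and its derivatives of each order are bounded uniformly in $k$. So $\Psi:\R\times\mathcal Y\to\X_1\times\mathcal Y$ is smooth.

The equation $D\Psi(s,0)(a,y)=(\zeta,g)$ means
\[
y_0=\zeta-a\bar z'(s),\qquad y_{k+1}=D\Phi_h(\bar z(s+kh))y_k+g_k.
\]
By \eqref{floquet}, its solution lies in $\mathcal Y$ exactly when $a=\eta_s(\zeta)+\sum_{k\ge0}\eta_{s+(k+1)h}(g_k)$. Thus $D\Psi(s,0)$ is invertible. Near each point of $\Gamma$ we can therefore solve $\Psi(\Theta(z),y(z))=(z,0)$ smoothly. Then $y_k(z)=\Phi_{kh}z-\bar z(\Theta(z)+kh)$, and $y$ vanishes on $\Gamma$. This gives \eqref{attract} locally. As $T$ is minimal, \eqref{attract} determines $\Theta(z)$ modulo $T$. Hence the local maps agree, and the two identities hold. Compactness of $\Gamma$ gives the uniform bounds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
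Let $\F_k$ be generated by the initial potentials and the Brownian motions up to time $kh$.

\step{1}{An exact recursion.}
Let $\pi_k$ be the empirical measure of the $V_i(kh)$, and let $J_k$ be the input scheduled by the spikes up to time $kh$. Put
\[
z_k=\Phi_h(\pi_k,J_k).
\]
On $[kh,(k+3)h)$ we have $I_n(t)=J_k(t-kh)$. Given $\F_k$, the neurons are therefore independent on this interval, and $z_k$ is the conditional mean of $(\pi_{k+1},J_{k+1})$.

For a scheduled input $J$ and a path $(V,\nu)$ of one neuron on $[0,h]$, define
\[
\Xi(J)=\Phi_h\Big(\delta_{V(h)},\ J(h+\cdot)+\beta\int_0^h\rho(h+\cdot-u)\,d\nu(u)\Big).
\]
On $(0,h)$ the second argument equals $J(h+\cdot)$ for every path. By \eqref{Phi}, $\Phi_h$ commutes with averages of states whose second components agree on $(0,h)$. Let $\Xi_i$ be the value of $\Xi(J_k)$ on the path of neuron $i$ during $[kh,(k+1)h]$. It follows that $z_{k+1}=n^{-1}\sum_i\Xi_i$ and $\E[z_{k+1}\mid\F_k]=\Phi_hz_k$. Thus
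\begin{equation}\label{recursion}
z_{k+1}=\Phi_hz_k+\xi_{k+1},\qquad \xi_{k+1}=\frac1n\sum_{i=1}^n\big(\Xi_i-\E[\Xi_i\mid\F_k]\big).
\end{equation}
Likewise $z_0=\Phi_h(p_0,0)+\xi_0$, where $\xi_0$ is the centered average of the independent variables $\Phi_h(\delta_{V_i(0)},0)$.

\step{2}{The size of the noise.}
Both $I_n(t)$ and $\sup J_k$ are bounded by constant multiples of averages of spike counts over windows of length $d_1$. By Proposition \ref{count} and Jensen's inequality, they have exponential moments of all orders, bounded in $n$ and time. By \eqref{VX},
\[
|V_i((k+1)h)|\le e^{-h}|V_i(kh)|+A_{i,k},
\]
where $A_{i,k}$ has such moments too. Convexity gives
\[
\E e^{\lambda|V_i((k+1)h)|}\le e^{-h}\,\E e^{\lambda|V_i(kh)|}+(1-e^{-h})\,\E e^{\lambda A_{i,k}/(1-e^{-h})}.
\]
Hence
\begin{equation}\label{moments}
\sup_{n,i,k}\E e^{\lambda|V_i(kh)|}<\infty\qquad\text{for all }\lambda>0.
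\end{equation}

The Hilbert space $\mathcal H=L^2((-\infty,V_F),e^{4|v|}dv)\times L^2(0,d_1)$ embeds continuously in $\X$. By Proposition \ref{flux}, the first component of $\Xi_i$ has a uniformly bounded density. Its squared norm in $\mathcal H$ is therefore at most a constant times its exponential moment of order $4$. By \eqref{VX} and \eqref{moments}, all moments of $\|\Xi_i\|_{\mathcal H}$ are bounded, and the same holds for the summands of $\xi_0$. For $r\ge2$, independent centered variables in a Hilbert space satisfy the Marcinkiewicz--Zygmund inequality $\E\|\sum_{i\le n}Y_i\|^r\le C_rn^{r/2-1}\sum_i\E\|Y_i\|^r$. We conclude that
\begin{equation}\label{noise}
\E\|\xi_k\|^r\le C_rn^{-r/2}\qquad(k\ge0,\ r\ge2).
\end{equation}

\step{3}{The phase, and the proof of (1) and (2).}
Let $k_*$ be the first $k$ with $\|\xi_k\|>n^{-1/4}$. It is a stopping time, and \eqref{noise} gives $\PP(k_*\le n^m)\to0$ for every $m$. Choose a fixed $k_0$ such that $\Phi_{(k_0+1)h}(p_0,0)$ is very close to $\Gamma$. On $\{k_*>k_0\}$, the point $z_{k_0}$ is within $Cn^{-1/4}$ of it.

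By \eqref{attract} there is a $j$ such that $\Phi_{jh}$ at least halves the distance from $\Gamma$ on $\mathcal U$. If $z_k\in\mathcal U$, $i\le j$ and $k+i<k_*$, then $\|z_{k+i}-\Phi_{ih}z_k\|\le Cn^{-1/4}$. By induction there is an $\alpha'>0$ such that, for large $n$ and $k_0\le k<k_*$,
\begin{equation}\label{close}
\dist(z_k,\Gamma)\le Ce^{-\alpha'k}+Cn^{-1/4},
\end{equation}
and $z_k$, $\Phi_hz_k$, $\Phi_{2h}z_k$ are within $\delta/2$ of $\Gamma$.

For these $k$ let $\phi_k\in\R$ represent $\Theta(z_k)-(k+1)h$. We choose the representatives so that $\phi_{k_0}$ is close to a fixed representative $\varphi^0$ of $\Theta(\Phi_{(k_0+1)h}(p_0,0))-(k_0+1)h$, and so that consecutive values differ by $O(n^{-1/4})$. Put $\varphi_n(t)=\phi_k$ for $(k+1)h\le t<(k+2)h$. Extend $\varphi_n$ by constants to the remaining times, and put $\varphi_n=0$ if $k_*\le k_0$.

On $[(k+1)h,(k+2)h)$ the input $I_n$ is given by the second component of $z_k$. Also $\|z_k-\bar z((k+1)h+\phi_k)\|\le C\dist(z_k,\Gamma)$. So \eqref{close} gives (1). For $t$ in this interval, the conditional mean of $n^{-1}\sum_if(V_i(t))$ given $\F_k$ is the integral of $f$ against the first component of $\Phi_{t-(k+1)h}z_k$. Its conditional variance is $O(1/n)$. This gives (2).

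\step{4}{Conditional covariances.}
For a bounded bilinear form $Q$ on $\X_0$ let
\[
q(v,J,Q)=\E_v^J\,Q\big(\Xi(J)-\E_v^J\Xi(J),\ \Xi(J)-\E_v^J\Xi(J)\big).
\]
This depends on $J$ only through its restriction to $(0,2h)$. The proof of Proposition \ref{smooth} shows that, for bounded $J$ and $Q$, the function $q$ is bounded by $Ce^{2|v|}$ and is Lipschitz in $(J,Q)$ with constant $Ce^{2|v|}$.

Let $Q(z)$ be either $Q_1(z)=D\Theta(z)\otimes D\Theta(z)$ or $Q_2(z)=\frac12D^2\Theta(z)$. For $k_0<k<k_*$, conditional independence gives
\[
U_k:=n\,\E\big[Q(\Phi_hz_k)(\xi_{k+1},\xi_{k+1})\mid\F_k\big]=\int q(v,J_k,Q(\Phi_hz_k))\,\pi_k(dv).
\]
Define the $T$-periodic function
\[
\bar q(s)=\int q\big(v,\bar J(s),Q(\bar z(s+2h))\big)\,\bar p(s,dv).
\]
We claim that, as $n\to\infty$,
\begin{equation}\label{claim}
\sup_{k\ge\log n}\E\big[\,|U_k-\bar q(\Theta(z_{k-1}))|\,;\,k<k_*\big]\to0 .
\end{equation}

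Write $z_{k-1}=(p_k,J_k')$. Since $3h\le d$, we have $J_k=J_k'$ on $(0,2h)$. We make three replacements, using \eqref{moments} each time. First, replace $\Phi_hz_k$ by $\Phi_{2h}z_{k-1}$. The mean error is $O(n^{-1/4})$, and the integrand becomes $\F_{k-1}$-measurable. Second, replace $\pi_k$ by its conditional mean $p_k$. By conditional independence, the mean error on $\{k-1<k_*\}$ is $O(n^{-1/2})$. Third, replace $z_{k-1}$ by $\bar z(\Theta(z_{k-1}))$. The mean error tends to zero by \eqref{close} and the inequality
\[
\int e^{2|v|}|p-p'|(dv)\le\|p-p'\|^{1/2}\Big(\int e^{3|v|}(p+p')(dv)\Big)^{1/2}
\]
for probability measures. This proves \eqref{claim}. The same inequality shows that $\bar q$ is continuous.

Since $h/T$ is irrational, $j^{-1}\sum_{i<j}\bar q(s+ih)$ converges uniformly in $s$ to the mean value $\langle\bar q\rangle$. Before $k_*$ we have $\Theta(z_{k+i})=\Theta(z_k)+ih+O(in^{-1/4})$. Split the sum below into blocks of length $j$, and let $n\to\infty$ and then $j\to\infty$. The terms with $k<\log n$ are negligible by \eqref{noise}. We obtain
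\begin{equation}\label{average}
\frac1n\sum_{k_0<k\le ns/h}U_k\mathbf 1_{\{k<k_*\}}\to\frac sh\langle\bar q\rangle
\end{equation}
in probability, uniformly in $s\in[0,S]$. Let $\bar q_1,\bar q_2$ correspond to $Q_1,Q_2$, and set
\[
\sigma^2=\langle\bar q_1\rangle/h,\qquad b=\langle\bar q_2\rangle/h.
\]

\step{5}{Proof of (3).}
For $k_0\le k<k_*-1$, Lemma \ref{isochron} and \eqref{recursion} give
\[
\phi_{k+1}-\phi_k=D\Theta(\Phi_hz_k)\xi_{k+1}+Q_2(\Phi_hz_k)(\xi_{k+1},\xi_{k+1})+O(\|\xi_{k+1}\|^3).
\]
Multiply the terms on the right by $\mathbf 1_{\{k<k_*\}}$ and sum over $k\le ns/h$. By \eqref{noise}, the remainders contribute $O(n^{-1/2})$ in mean. The sum of the quadratic terms differs from the sum of their conditional means by a martingale of variance $O(1/n)$. So it tends to $bs$, uniformly in probability, by \eqref{average}.

The linear terms are martingale differences. The sum of their conditional variances tends to $\sigma^2s$ in probability for each $s$, and the sum of their fourth moments tends to zero. Under these two conditions, the functional central limit theorem for martingales \cite{DR} gives convergence of the partial sums to $\sigma B$. Finally, $\phi_{k_0}\to\varphi^0$ in probability.

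\step{6}{The variance is positive.}
Suppose that $\sigma=0$, and write $\eta_s=D\Theta(\bar z(s))$. Then $\eta_s=\eta_{s+h}D\Phi_h(\bar z(s))$ and $\eta_s(\bar z'(s))=1$. The function $\bar q_1$ is continuous and nonnegative, so it vanishes identically. Thus, for every $s$ and $\bar p(s)$-almost every $v$, the variable
\[
F=\eta_{s+2h}\big(\Xi(\bar J(s))-\bar z(s+2h)\big)
\]
is constant almost surely under $\PP_v^{\bar J(s)}$.

Let $j\in L^2$ be supported in $(0,h)$. Adding $j$ to $\bar J(s)$ does not change $F$ as a function of the path, and it replaces the law of the path by an equivalent one. Therefore $\eta_{s+2h}\big(\Phi_{2h}(\bar p(s),\bar J(s)+j)-\bar z(s+2h)\big)$ does not depend on $j$. Differentiation gives $\eta_s(0,j)=0$. If instead $j$ is supported in $(h,d_1)$, then \eqref{Phi} gives $\eta_s(0,j)=\eta_{s+h}(0,j(h+\cdot))$. By induction, $\eta_s(0,j)=0$ for all $s$ and all $j$.

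Hence $F$ depends only on the first component of $\Xi$. That is, $F=u(V(h))$ for a Borel function $u$, and $\eta_{s+h}(p,0)=\int u\,dp$ for every $p$ of mass zero. A killed Ornstein--Uhlenbeck process has a positive density below its threshold. By Girsanov's theorem, $V(h)$ therefore has an almost everywhere positive density on $(-\infty,V_F)$. So $u$ is constant almost everywhere. The measure $\bar p'(s+h)$ has mass zero, and it has a density because it is a norm limit of measures with densities. We get $\eta_{s+h}(\bar z'(s+h))=0$, a contradiction.

\step{7}{Proof of (4).}
The fourth moments of $I_n(t)$ are bounded. By (1), we may thus replace $I_n$ by $\bar I(\cdot+\varphi_n(\cdot))$. On a window of length $T$ the process $\varphi_n$ varies by $O(n^{-1/4})$. So the left-hand side of (4) equals
\[
\sum_j|c_j|^2e^{ij\omega u}\,\E\exp\big(ij\omega(\varphi_n(\log n+u)-\varphi_n(\log n))\big)+o(1),
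\]
uniformly in $u$. Along any sequence with $u/n\to s$, statement (3) shows that the expectation tends to $\exp(ij\omega bs-j^2\omega^2\sigma^2s/2)$. This proves (4).
\end{proof}

\section{Property (P): strong inhibition}

Put $\kappa=1-e^{-2d}$, and fix $0<\theta\le\min\{d,\kappa,1-\kappa\}/100$. In this section $\beta$ is large, depending on $\theta$, and constants do not depend on $\beta$. Define
\[
\ell=\log\beta,\qquad L=\sqrt{2\ell},\qquad x_*=\ell^2,\qquad \Lambda=\beta^\theta,
\]
\[
t_0=\log(x_*/L),\qquad t_1=t_0+d,\qquad t_2=t_1+2\theta .
\]
Note that $e^{t_2}\le C\ell^2$, and that $e^{-x_*}$ is smaller than every power of $1/\beta$.

We follow the population in a moving frame. Given an input $I\ge0$, let $x$ solve $x'=-x+I$ with $x(0)\ge0$, and let $\mu_t$ be the law of $V(t)+x(t)$. The function $e^tx(t)$ is nondecreasing, and $X+x$ is an Ornstein--Uhlenbeck process without input. Let $S_r$ be its transition semigroup on measures, and let $\gamma$ be the standard Gaussian law. Put $H(r,y)=S_r(\delta_{y-\Delta}-\delta_y)$. Formula \eqref{Duhamel} becomes
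\begin{equation}\label{frame}
\mu_t=S_{t-t'}\mu_{t'}+\int_{t'}^tN(s)\,H(t-s,V_F+x(s))\,ds .
\end{equation}
Differentiating the Gaussian densities, one finds
\begin{equation}\label{gauss}
\begin{gathered}
\|H(r,y)\|+\min\{1,\sqrt r\}\,\|\partial_yH(r,y)\|\le Ce^{-r}\exp(|y|e^{-r})\qquad(r>0),\\
\|S_r\mu-\mu(\R)\gamma\|+\|\partial_rS_r\mu\|\le Ce^{-r}\|\mu\|\qquad(r\ge1).
\end{gathered}
\end{equation}

For a given input, $N$ is linear in $\mu_0$. So Proposition \ref{flux}(i) gives, for every positive measure $\mu_0$,
\begin{equation}\label{Nbound}
N(t)\le C\lambda^3\|\mu_0\|\exp\big(\lambda^2/2-\lambda V_F-\lambda x(t)\big)\qquad(t\ge1,\ 1\le\lambda\le e^t).
\end{equation}
The choice $\lambda=14$ shows that the feedback is almost switched off when $x$ is large:
\begin{equation}\label{quiet}
N(t)\le e^{-13x_*}\|\mu_0\|\qquad\text{if }t\ge3\text{ and }x(t)\ge x_*.
\end{equation}

\begin{lemma}\label{upper}
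Let $x(0)=x_*$. For every input $I\ge0$ and every positive measure $\mu_0$,
\[
M(t_0-\theta)\le\beta^{-1}\Lambda^{-1}\|\mu_0\|,\quad
M(t_0+2\theta)\le\beta^{-1}\Lambda^5\|\mu_0\|,\quad
M(t_2)\le\beta^{\kappa-1}\Lambda^5\|\mu_0\|.
\]
\end{lemma}

\begin{proof}
We have $x(t)\ge y(t):=x_*e^{-t}=Le^{-(t-t_0)}$. For $s\le1$ the mean of $X^{s,V_R}(1)$ is at least $-|V_R|-x(1)+x_*/e$, while $\E e^{X(1)}\le Ce^{-x(1)}\|\mu_0\|$. So Proposition \ref{flux}(ii) gives $M(1)\le Ce^{-x_*/e}\|\mu_0\|$.

On $[1,t_0-\theta]$ use \eqref{Nbound} with $\lambda=\min\{L,e^t\}$. Then $\lambda x(t)\ge\min\{2\ell e^\theta,\ell^2\}$, so the exponent is at most $-(1+2\theta)\ell+C\sqrt\ell$. This proves the first inequality. On $[t_0-\theta,t_2]$ take $\lambda=y(t)$. The exponent is then at most $-\ell e^{-2(t-t_0)}+C\sqrt\ell$. The other two inequalities follow from $e^{-4\theta}\ge1-4\theta$.
\end{proof}

Until further notice we take $x(0)=x_*$. For $z=(p,J)\in\X_+$, the measure $\mu_0$ is then the translate of $p$ by $x_*$. Define
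\[
\mathcal S=\{z\in\X_+:\ \|\mu_0-\gamma\|\le1,\ \|J\|_{L^2}\le1\},\qquad
D(z,\tilde z)=\|\mu_0-\tilde\mu_0\|+\|J-\tilde J\|_{L^2}.
\]
The set $\mathcal S$ is nonempty and closed, and $D$ is equivalent to the distance of $\X$. On $\mathcal S$ we have $\|\mu_0\|\le4$.

We write $J_t$ for the second component of $\Phi_tz$. The input of this solution is $I(t)=J(t)+\beta\int_0^t\rho(t-s)N(s)\,ds$. By (K), $\int_d^{d+\theta}\rho>0$. Hence, with $M(t)=0$ for $t\le0$ and some $c>0$,
\begin{equation}\label{xM}
x(t)\le x_*e^{-t}+1+\beta M(t-d),\qquad x(t+d+\theta)\ge c\beta e^{-t}M(t).
\end{equation}

\begin{lemma}\label{cycle}
For $z\in\mathcal S$ the following hold.
\begin{itemize}
\item[(i)] $x\le\Lambda^6$ on $[0,t_2]$, $x(t_2)\ge\Lambda$, $x(t_1+d)\ge\beta^\kappa\Lambda^{-3}$, and $M(t_2)\ge\beta^{\kappa-1}\Lambda^{-3}$.
\item[(ii)] There is a first time $\tau=\tau(z)>t_2$ with $x(\tau)=x_*$, and $\beta^\kappa\Lambda^{-4}\le e^\tau\le\beta^\kappa\Lambda^7$.
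\item[(iii)] $\|\mu_t-\gamma\|+\|J_t\|_{L^2}\le\beta^{-\kappa}\Lambda^6$ for $t\in[\tau-2,\tau]$.
\item[(iv)] On $[\tau-1,\tau]$ the map $t\mapsto(\mu_t,J_t)$ has Lipschitz constant at most $C\beta^{-\kappa}\Lambda^6$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The first bound follows from \eqref{xM} and Lemma \ref{upper}. For $t\in[t_0,t_1-\theta]$ they also give $x(t)\le Le^{-(t-t_0)}+2$. If $X(t)\ge V_F$, then a spike has occurred by time $t$. Since $\mu_0([-3,3])\ge1/2$ and $e^{-2t}\le2\ell^{-3}$, the lower bound for Gaussian tails gives
\[
M(t)\ge\PP(X(t)\ge V_F)\ge\exp\big(-\ell e^{-2(t-t_0)}-C\sqrt\ell\big).
\]
Thus $M(t_0+\theta)\ge\beta^{-1}\Lambda^{3/2}$ and $M(t_1-\theta)\ge\beta^{\kappa-1}\Lambda^{-5/2}$. Now use the second inequality in \eqref{xM}.

(ii) Since $e^tx(t)$ is nondecreasing, (i) shows that $x$ cannot return to $x_*$ after $t_2$ before $e^t\ge\beta^\kappa\Lambda^{-4}$. Until it returns, \eqref{quiet} applies. Hence $x(t_2+d_1)\le\beta^\kappa\Lambda^6$ by \eqref{xM}, and $I\le1$ from time $t_2+d_1$ until the return. The inequality $x'\le-x+1$ gives the upper bound for $\tau$.

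(iii) Let $t\in[\tau-2,\tau]$. For $s\le t_2$, (i) and (ii) give
\begin{equation}\label{early}
e^{-(t-s)}\le\beta^{-\kappa}\Lambda^5,\qquad x(s)e^{-(t-s)}\le1.
\end{equation}
For $t_2\le s\le t$ we have $x(s)e^{-(t-s)}\le x(t)\le e^2x_*\le8x_*$. So \eqref{frame}, \eqref{gauss} and \eqref{quiet} yield
\[
\|\mu_t-\gamma\|\le Ce^{-t}+C\beta^{-\kappa}\Lambda^5M(t_2)+Ce^{-5x_*}.
\]
Here $M(t_2)\le1$. Also $\|J_t\|_{L^2}\le C\beta e^{-13x_*}$.

(iv) By \eqref{quiet} and Proposition \ref{flux}(iii) with $\lambda=14$, both $N$ and $p$ are at most $Ce^{-13x_*}$ on $[V_R,V_F]\times[t_2+1,\tau]$. Proposition \ref{regular}(i) gives $|N'|\le Ce^{-13x_*}$ on $[\tau-d_1-2,\tau]$. This settles $J_t$. For $\mu_t$ take $t'=\tau-2$ and write \eqref{frame} as
\[
\mu_t=\gamma+S_{t-t'}(\mu_{t'}-\gamma)+\int_0^{t-t'}N(t-r)H(r,V_F+x(t-r))\,dr.
\]
By (iii) and \eqref{gauss}, the derivative of the second term has norm at most $C\beta^{-\kappa}\Lambda^6$. On $[t',\tau]$ we have $x\le8x_*$ and $|x'|\le9x_*$. So the derivative of the integral has norm at most $Cx_*e^{-5x_*}$.
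\end{proof}

As $x(\tau)=x_*$, Lemma \ref{cycle}(iii) shows that $R(z)=\Phi_{\tau(z)}z$ maps $\mathcal S$ into itself.

\begin{lemma}\label{contraction}
For $z,\tilde z\in\mathcal S$,
\[
|\tau(z)-\tau(\tilde z)|\le\Lambda^{17}D(z,\tilde z),\qquad D(Rz,R\tilde z)\le\beta^{-\kappa}\Lambda^{24}D(z,\tilde z)\le\tfrac12D(z,\tilde z).
\]
\end{lemma}

\begin{proof}
A tilde marks the quantities which belong to $\tilde z$. Assume that $\tau\le\tilde\tau$, and write $D=D(z,\tilde z)$. Put $E(t)=D+\beta\|N-\tilde N\|_{L^1(0,t)}$, with $E(t)=D$ for $t\le0$. Then
\begin{equation}\label{IE}
\|I-\tilde I\|_{L^2(0,t)}\le CE(t-d),\qquad |x(t)-\tilde x(t)|\le E(t-d).
\end{equation}

\step{1}{The firing rates.}
Let $[t',t'']\subset[0,\tau]$ and $m\ge e^{-13x_*}$. Suppose that $M(t'')-M(t')\le m\|\mu_0\|$ for all positive initial measures and all convex combinations of $I$ and $\tilde I$. We change first the initial measure, using linearity, and then the input, using Proposition \ref{girsanov} with $A=\ell^2$. Since $\tau\le2\ell$, this gives
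\begin{equation}\label{dN}
\|N-\tilde N\|_{L^1(t',t'')}\le\ell^3m\,E(t''-d).
\end{equation}
Apply \eqref{dN} to the three intervals of Lemma \ref{upper}. The first gives $E(t_0-\theta)\le D+\ell^3\Lambda^{-1}E(t_0-\theta)$. Since $t_0+2\theta-d\le t_0-\theta$ and $t_2-d=t_0+2\theta$, we obtain in turn
\[
E(t_0-\theta)\le2D,\qquad E(t_0+2\theta)\le\Lambda^6D,\qquad E(t_2)\le\beta^\kappa\Lambda^{12}D.
\]
On $[t_2,\tau]$ all convex combinations of $x$ and $\tilde x$ are at least $x_*$. By \eqref{quiet}, we may take $m=2\ell e^{-13x_*}$ there. Hence
\begin{equation}\label{late}
E(\tau)\le2\beta^\kappa\Lambda^{12}D,\qquad\|N-\tilde N\|_{L^1(t_2,\tau)}\le e^{-12x_*}D.
\end{equation}

\step{2}{The return times.}
The functions $J,\tilde J$ and the spikes before $t_2$ deliver their input before $t_2+d_1$. Therefore
\[
|x(\tau)-\tilde x(\tau)|\le e^{-(\tau-t_2-d_1)}E(t_2)+\beta e^{-12x_*}D\le\Lambda^{17}D.
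\]
On $[\tau,\tilde\tau]$ we have $\tilde x'\le-1$, so $\tilde\tau-\tau\le\Lambda^{17}D$.

\step{3}{The states.}
If $D\ge\Lambda^{-17}$, then the remaining inequality follows from Lemma \ref{cycle}(iii). Assume that $D<\Lambda^{-17}$, so that $\tilde\tau-\tau\le1$ and $\tilde x(\tau)\le x_*+1$. Subtract the formulas \eqref{frame} for the two solutions, with $t'=0$ and $t=\tau$, and apply \eqref{gauss}. For $s\le t_2$ use \eqref{early} and $|x-\tilde x|\le\Lambda^6D$. For $s\ge t_2$ use \eqref{quiet}, \eqref{IE}, \eqref{late}, and the fact that $x(s)e^{-(\tau-s)}$ and $\tilde x(s)e^{-(\tau-s)}$ are at most $x_*+1$. The result is
\begin{align*}
\|\mu_\tau-\tilde\mu_\tau\|\le{}&Ce^{-\tau}D+C\beta^{-\kappa}\Lambda^5\big(\beta^{\kappa-1}\Lambda^{12}+\Lambda^6\big)D\\
&+Ce^{x_*}\big(e^{-12x_*}+e^{-13x_*}\beta^\kappa\Lambda^{12}\big)D\ \le\ \beta^{-\kappa}\Lambda^{12}D.
\end{align*}
Also $\|J_\tau-\tilde J_\tau\|_{L^2}\le C\beta e^{-12x_*}D$ by \eqref{late}. By Lemma \ref{cycle}(iv) and Step 2, the pair $(\tilde\mu_t,\tilde J_t)$ moves by at most $C\beta^{-\kappa}\Lambda^{23}D$ between $\tau$ and $\tilde\tau$. Adding these estimates completes the proof.
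\end{proof}

\begin{proof}[Proof of Theorem \ref{strong}]
By Lemma \ref{contraction}, $R$ has a unique fixed point in $\mathcal S$. It generates a solution $\bar z$ with period $T=\tau(\bar z(0))$.

\step{1}{The period.}
The corresponding function $x$ is $T$-periodic, so it is the only solution of $x'=-x+\bar I$ which is bounded on $\R$. Hence every period of $\bar z$ is a period of $x$. Suppose that $T'\in(0,T)$ is such a period. Then $x(T')=x_*$, which forces $T'<t_2$. Thus $\max x\le\Lambda^6$, contrary to Lemma \ref{cycle}(i). So $\bar z$ is nonconstant and $T$ is minimal.

By Lemmas \ref{upper} and \ref{cycle} and by \eqref{quiet}, we have $T=(\kappa+O(\theta))\ell$ and $M(T)=\beta^{\kappa-1+O(\theta)}$, with absolute implied constants. Replacing $\theta$ by a smaller number does not change $\mathcal S$. For large $\beta$ it does not change $\tau$ either, by Lemma \ref{cycle}(i). This proves the two asymptotic formulas.

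\step{2}{Linear stability.}
From now on $\beta$ is fixed, and in this step constants may depend on it. Let $z\in\mathcal S$, $D=D(z,\bar z(0))$, and $s_k=\sum_{j<k}\tau(R^jz)$. Lemma \ref{contraction} gives
\[
D(R^kz,\bar z(0))\le2^{-k}D,\qquad |s_k-kT|\le CD.
\]
The return times are bounded, so Proposition \ref{smooth} shows that $\dist(\Phi_tz,\Gamma)\to0$. If $D$ is small, then $(k+1)T-s_k\in[0,2T]$, and the same proposition gives
\begin{equation}\label{shadow}
\|\Phi_{(k+1)T}z-\bar z(kT-s_k)\|\le C2^{-k}D.
\end{equation}

Let $\zeta\in\X_+-\bar z(0)$. The inequalities which define $\mathcal S$ are strict at $\bar z(0)$, so $z=\bar z(0)+\varepsilon\zeta$ lies in $\mathcal S$ for small $\varepsilon>0$. Divide \eqref{shadow} by $\varepsilon$ and let $\varepsilon\to0$. With $A=D\Phi_T(\bar z(0))$ we get
\begin{equation}\label{linear}
\dist\big(A^{k+1}\zeta,\R\bar z'(0)\big)\le C2^{-k}\|\zeta\|.
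\end{equation}
Every $(p,j)\in\X_0$ is a combination of four such directions. Indeed, write $j=j_+-j_-$, and $p=a(p_+-\bar p(0))-a(p_--\bar p(0))$, where $p_\pm$ are probability measures and $2a$ is the total variation of $p$. Each of the four terms has norm at most $C\|(p,j)\|$. So \eqref{linear} holds on all of $\X_0$, and (P) follows.

\step{3}{Region of attraction.}
Let $p_0$ be a probability measure with $\|p_0\|\le K$. Constants now depend on $K$, but again not on $\beta$. Consider the solution starting from $(p_0,0)$, and this time take $x(0)=0$. The input vanishes on $[0,d)$, so $M(d)\ge\PP(X(d)\ge V_F)\ge c>0$. At time $t_3=d+d_1+3$ we therefore have $x(t_3)\ge c'\beta$ with $c'>0$. By \eqref{VX} and Proposition \ref{count}, $\|\mu_{t_3}\|\le C$.

As in Lemma \ref{cycle}(ii), estimate \eqref{quiet} shows that there is a first time $\tau>t_3$ with $x(\tau)=x_*$. It satisfies $e^{\tau-t_3}\ge c'\beta/x_*$. Formula \eqref{frame} with $t'=t_3$ gives
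\[
\|\mu_\tau-\gamma\|\le Cx_*/\beta+Ce^{-12x_*},
\]
and $\|J_\tau\|_{L^2}\le C\beta e^{-13x_*}$. For large $\beta$ both quantities are less than $1$. Thus $\Phi_\tau(p_0,0)\in\mathcal S$, and by Step 2 the solution converges to $\Gamma$.
\end{proof}

\end{document}
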